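\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Local rigidity of nilpotent actions on the torus]{A short proof of local rigidity for higher rank nilpotent actions on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of Z.~J.~Wang's theorem that higher rank ergodic actions of finitely generated nilpotent groups by toral automorphisms are smoothly locally rigid. The proof is a KAM iteration in which each change of coordinates is given by one formula. It is a Fourier truncation of $\ta(a)^L\circ\alpha(a)^{-L}$, where $\ta$ is the perturbation of the action $\alpha$ and $L$ is logarithmic in the truncation frequency. No projection onto cocycles is needed. The same argument proves the abelian theorem of Damjanovi\'c and Katok.
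\end{abstract}

\maketitle

\section{Introduction and main result}

A homomorphism $\alpha$ from a finitely generated group $\HH$ to $GL(N,\ZZ)$ makes $\HH$ act on $\TT^N$ by automorphisms. Such an automorphism is ergodic exactly when none of its eigenvalues is a root of unity. Following \cite{W}, we call $\alpha$ a \emph{higher rank ergodic action} if there are $a,b\in\HH$ such that, for $A=\alpha(a)$ and $B=\alpha(b)$, all the products $A^mB^n$ with $(m,n)\in\ZZ^2\setminus0$ are ergodic. The matrices $A$ and $B$ need not commute.

\begin{definition}
We say that $\alpha$ is \emph{$C^{\infty,l,\infty}$ locally rigid} if the following holds. Whenever an action $\ta$ of $\HH$ by $C^\infty$ diffeomorphisms is close enough to $\alpha$ in the $C^l$ topology on a finite generating set, there is a $C^\infty$ diffeomorphism $\Phi$ with $\ta(g)\circ\Phi=\Phi\circ\alpha(g)$ for all $g\in\HH$.
\end{definition}

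For abelian actions with an Anosov element one starts from a topological conjugacy and proves that it is smooth, see \cite{KS2}, \cite{RHW}. Without an Anosov element there is no such starting point. Damjanovi\'c and Katok \cite{DK} settled the general abelian case by a KAM iteration. As in Moser's work on commuting circle maps \cite{M}, the group relations force the obstructions to the linearized equation to be quadratically small. Hu, Shi and Wang \cite{HSW} carried the method over to the Heisenberg group, and Wang \cite{W} to all nilpotent groups. We know of no other proof of the nilpotent theorem.

In these proofs the error is projected, with tame estimates, onto the space of twisted cocycles. For a nilpotent group this is a long computation. In \cite{W} it involves one equation for each iterated commutator of two generators, a common Lyapunov decomposition, polynomial bounds for products of commutators, and a study of how commutators displace the minimal points of dual orbits.

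The proof below needs none of these. The perturbed action supplies an error term $R_g$ for \emph{every} $g\in\HH$. When we work at frequencies up to $T$, we may use all words of length $O(\log T)$ at the cost of a fixed power of $T$, and the iteration absorbs that cost. The low Fourier coefficients of $R_g$ hardly change while $g$ moves along a path in the Cayley graph that stays far out in the directions of $a$ and $b$. So the computation with commutators is replaced by the existence of two paths (Lemma \ref{le:paths}), and all generators are treated at once.

Several ingredients are borrowed. The iteration is of the standard kind used in \cite{M} and \cite{DK}. Comparing forward and backward orbit sums by means of a second generator is the higher rank trick of Katok and Spatzier \cite{KS1}. Choosing between the two sums frequency by frequency is done in \cite{V} and \cite{DK}. Lemma \ref{le:growth} is a version of the orbit growth estimates of \cite{Ka}, \cite{DK} and \cite{W}. Paths avoiding a large ball are used to untwist cocycles over shifts in \cite{CJ} and \cite{C}, and the link between connectivity and finite generation of the commutator subgroup is familiar from \cite{BNS}. The preprint \cite{SY}, on abelian actions on nilmanifolds, also takes one-sided orbit sums as KAM corrections; it relies on exponential mixing and commutativity. Our contribution is the construction in Section \ref{sec:solution}.

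\subsection{Statement of the main result}

\begin{theorem}\label{th:main}
Let $\alpha$ be a higher rank ergodic action of a finitely generated nilpotent group $\HH$ on $\TT^N$. Then $\alpha$ is $C^{\infty,l,\infty}$ locally rigid for some integer $l=l(\alpha,N)$.
\end{theorem}

For non-abelian $\HH$ this is the main theorem of \cite{W} (Theorem 1.3 in the arXiv version), and for abelian $\HH$ it is due to \cite{DK}. The two theorems of \cite{W} that provide examples are separate results and are not treated here. We use no result of these papers. The textbook facts that we need are stated in Sections \ref{sec:notation} and \ref{sec:nilpotent}.

\section{Setting of the problem and the iteration scheme}

We first fix the equations and describe the plan of the proof. We write $\bar g$ for $\alpha(g)$.

\smallskip
\noindent\textbf{Step 1}. \emph{Linearizing the conjugacy equation.}

Call a smooth action $\ta$ \emph{pointed} if each $\ta(g)$ fixes $0$ and is homotopic to $\bar g$. By Lemma \ref{le:fixed} it suffices to consider pointed perturbations. The lifts to $\RR^N$ that fix the origin again form an action. We write them as
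\[
\ta(g)=(I+R_g)\circ\bar g,\qquad R_g:\TT^N\to\RR^N,\quad R_g(0)=0,\quad R_e=0.
\]
With the notation $g_*f=\bar g\circ f\circ\bar g^{-1}$, the group law reads
\begin{equation}\label{eq:law}
R_{gh}=g_*R_h+R_g\circ(I+g_*R_h).
\end{equation}
If $H=I+\Omega$ is a diffeomorphism, with $\Omega$ periodic and $\Omega(0)=0$, then $H^{-1}\circ\ta\circ H$ is pointed. Its errors $R'_g$ satisfy
\begin{equation}\label{eq:conj}
H\circ(I+R'_g)=(I+R_g)\circ(I+g_*\Omega).
\end{equation}
We therefore want $R_s+s_*\Omega-\Omega$ to be very small for each generator $s$.

\smallskip
\noindent\textbf{Step 2}. \emph{Taking the error of a long word as the solution.}

By \eqref{eq:law}, the choice $\Omega=R_{a^L}$ makes $R_s+s_*\Omega-\Omega$ equal to $R_{sa^L}-R_{a^L}$ to first order. A path from $a^L$ to $sa^L$ shows that this difference is negligible at low frequencies.

\smallskip
\noindent\textbf{Step 3}. \emph{Truncating the solution.}

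We keep only the frequencies of size at most $T$. This is harmless if the coefficients of $R_{a^L}$ just above the cutoff are negligible. At each such frequency this holds for either $R_{a^L}$ or $R_{a^{-L}}$. A path from $a^L$ to $a^{-L}$ through $b^L$ shows that the two coefficients nearly agree. This is where higher rank matters.

\smallskip
\noindent\textbf{Step 4}. \emph{Iterating.}

We conjugate by $I+\Omega$, replace $T$ by $T^{3/2}$, and repeat.

\subsection{Notations and standard estimates}\label{sec:notation}

\begin{enumerate}
\item Put $K=[\HH,\HH]$. Fix a finite symmetric generating set $S$ of $\HH$ that contains $e$, $a$, $b$ and a generating set of $K$ (see (N1) below). Then $S^n$ is the ball of radius $n$. A \emph{path} is a finite sequence $g_0,g_1,\dots$ with $g_{i+1}\in g_iS$. For an integer $L\geq1$ put
\[
X_L=\bigcup_{\abs m+\abs n\geq L}a^mb^nKS .
\]

\item The letter $C$ denotes positive constants that depend only on $\alpha$, $a$, $b$ and $S$, and $C_r$ may also depend on the integer $r$. Both may change from one occurrence to the next. In particular, the exponent in $T^C$ never depends on $r$. We use Euclidean norms and put $M=\max_{s\in S}\norm{\bar s}\geq1$.

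\item For $f:\TT^N\to\RR^N$ let $\norm f_r=\max_{j\leq r}\sup\norm{D^jf}$. For a pointed action put $\eps_r=\max_{s\in S}\norm{R_s}_r$.

\item Frequencies $v\in\ZZ^N$ are row vectors, and $f(x)=\sum_v\widehat f(v)e^{2\pi i vx}$. Then
\begin{equation}\label{eq:fourier}
\widehat{g_*f}(v)=\bar g\,\widehat f(v\bar g),\qquad
\abs{\widehat f(v)}\leq C_r\norm f_r\abs v^{-r}\quad(v\neq0).
\end{equation}

\item We use the standard interpolation, composition and inversion estimates, see \cite[Appendix A]{Ho} or \cite[Part II, \S2]{Ha}. First,
\begin{equation}\label{eq:interp}
\norm f_j\leq C_r\norm f_0^{1-j/r}\norm f_r^{j/r},\qquad 0<j\leq r.
\end{equation}
Second, if $\norm{f_1}_1,\norm{f_2}_1\leq C$, then
\begin{equation}\label{eq:comp}
\norm{(I+f_1)\circ(I+f_2)-I}_r\leq C_r(1+\norm{f_1}_r+\norm{f_2}_r).
\end{equation}
Third, if $\norm f_1\leq\frac12$, then $I+f$ is a diffeomorphism and
\begin{equation}\label{eq:inv}
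\norm{(I+f)^{-1}-I}_r\leq C_r(1+\norm f_r).
\end{equation}

\item\label{it:units} For a number field $F$, let $\iota$ range over the embeddings $F\to\CC$. On the units of the ring of integers of $F$, the homomorphism $\operatorname{Log}z=(\log\abs{\iota z})_\iota$ has finite kernel. Its image is a discrete subgroup of the hyperplane on which the coordinates sum to zero \cite[Chapter I, \S7]{N}.
\end{enumerate}

\subsection{Basic facts about nilpotent groups and their actions}\label{sec:nilpotent}

We need three facts from group theory, see \cite[\S5.2 and \S10.1]{R}.
\begin{itemize}
\item[(N1)] Every subgroup of a finitely generated nilpotent group is finitely generated.
\item[(N2)] A finitely generated nilpotent group whose center is a torsion group is finite.
\item[(N3)] If the center of a group has finite index, then its commutator subgroup is finite.
\end{itemize}

The first lemma is a standard fixed point argument; compare \cite[Section 3]{HSW}. Note that if $\ta\to\alpha$ in $C^l$ on one finite generating set, then the same holds on every finite subset of $\HH$.

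\begin{lemma}\label{le:fixed}
Let $l\geq1$ and $\delta>0$. Every smooth action close enough to $\alpha$ in $C^l$ is conjugate by a translation to a pointed action with $\eps_l\leq\delta$.
\end{lemma}

\begin{proof}
The matrix $A-I$ is invertible. Hence $0$ has a neighborhood $U$ in which $\ta(a)$ has exactly one fixed point $x_0$ for all $\ta$ close to $\alpha$, and $x_0\to0$ as $\ta\to\alpha$. It suffices to show that the whole group fixes $x_0$.

Let $\{e\}=Z_0\leq Z_1\leq\cdots$ be the upper central series of $\HH$, and put $\Gamma_i=\langle a\rangle Z_i$. These groups form a finite chain from $\langle a\rangle$ to $\HH$, each normal in the next. By (N1) we may fix a finite generating set for each of them. Suppose that $\ta(\Gamma_i)$ fixes $x_0$, and let $t$ be one of the generators of $\Gamma_{i+1}$. By normality, $\ta(t)x_0$ is fixed by $\ta(\Gamma_i)$, and so by $\ta(a)$. It lies in $U$ when $\ta$ is close enough to $\alpha$. Hence $\ta(t)x_0=x_0$, and the lemma follows by induction.
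\end{proof}

The second lemma provides the paths used in Steps 2 and 3.

\begin{lemma}\label{le:paths}
There is an integer $\nu\geq1$ such that, for all $L\geq1$ and $s\in S$, the element $a^L$ is joined to $sa^L$ and to $a^{-L}$ by paths in $X_L\cap S^{\nu L}$.
\end{lemma}

\begin{proof}
Choose $q$ so that $(S\cap K)^q$ contains $t^{-1}s^{-1}ts$ and $s^{-1}ks$ for all $s,t\in S$ and $k\in S\cap K$. We claim that two words of length $n$ that differ by a permutation of their letters are joined by a path in $S^{(q+3)n}$ which stays in their common coset of $K$.

It is enough to exchange two adjacent letters. Let $w=xsty$ and $w'=xtsy$. Then $w'=wy^{-1}ky$ with $k=t^{-1}s^{-1}ts$, and there is a path from $e$ to $k$ in $K\cap S^q$. If we conjugate a path in $K\cap S^j$ by a generator and fill each gap with $q$ steps from $S\cap K$, we get a path in $K\cap S^{j+q+2}$. Doing this once for each letter of $y$ gives a path from $e$ to $y^{-1}ky$ in $K\cap S^{(q+2)n}$. Multiplying it on the left by $w$ proves the claim.

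Write $\sim$ for a path given by the claim, and $\to$ for a path that appends or deletes letters on the right, one at a time. With $\nu=2(q+3)$, the paths
\[
sa^L\sim a^Ls\to a^L,\qquad\quad
a^{\pm L}\to a^{\pm L}b^L\sim b^La^{\pm L}\to b^L
\]
lie in $X_L\cap S^{\nu L}$, and they connect the required elements.
\end{proof}

\section{Growth of dual orbits}

In this section we show that the elements of $X_L$ send low frequencies to high ones. The bound is uniform on cosets of $K$ because $K$ acts through a finite group on each rational composition factor. This is a classical property of nilpotent linear groups (see \cite{Su}), and we include its proof.

\begin{lemma}\label{le:growth}
There is $\tau>0$ such that for all $L\geq1$, $g\in X_L$ and $v\in\ZZ^N\setminus0$,
\[
\abs{v\bar g}\geq C^{-1}e^{\tau L}\abs v^{-N}.
\]
\end{lemma}

\begin{proof}
Suppose that $\QQ^N$ has an invariant subspace $W\neq0,\QQ^N$. The actions on the lattices $W\cap\ZZ^N$ and $\ZZ^N/(W\cap\ZZ^N)$ are again higher rank ergodic, since no new eigenvalues appear. By induction on $N$ the lemma holds for both. Apply it to the first lattice if $v\in W$, and to the image of $v$ in the second if $v\notin W$. The quotient map increases norms by at most a constant factor, so the bound follows in both cases. Thus we may assume that $G=\alpha(\HH)$ acts irreducibly on $\QQ^N$.

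Let $Z$ be the center of $G$. By Schur's lemma the matrix algebra $F=\QQ[Z]$ is a number field, and $G$ acts $F$-linearly on $\QQ^N\cong F^d$. Let $xZ$ be central in $G/Z$ and let $y\in G$. Then $[x,y]$ lies in $Z$, so it is a scalar, and its determinant over $F$ is $1$. Hence $[x^d,y]=[x,y]^d=1$, which shows that $x^d\in Z$. By (N2) the group $G/Z$ has finite order $p$, and by (N3) the group $\alpha(K)=[G,G]$ is finite.

It follows that for $g\in X_L$ we can write $\bar g=zy$, where $y$ belongs to a fixed finite subset of $G$ and
\[
z=A^{pm}B^{pn}\in Z,\qquad \abs m+\abs n\geq L/p-2.
\]
The elements $A^p$ and $B^p$ are units of the ring of integers of $F$. They are multiplicatively independent by the higher rank hypothesis. By \eqref{it:units} of Section \ref{sec:notation}, the vectors $\operatorname{Log}A^p$ and $\operatorname{Log}B^p$ are then linearly independent over $\RR$, so $\abs{\operatorname{Log}z}\geq C^{-1}(\abs m+\abs n)$. The coordinates of $\operatorname{Log}z$ sum to zero. Hence, for a fixed $\tau>0$, some embedding $\iota_0$ satisfies $\abs{\iota_0z}\geq C^{-1}e^{\tau L}$.

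Scale the isomorphism $\QQ^N\cong F^d$ so that the coordinates of all integer vectors are algebraic integers. Let $\xi\in F$ be a nonzero coordinate of $v$. We have $\prod_\iota\abs{\iota\xi}\geq1$, and $\abs{\iota\xi}\leq C\abs v$ for each of the at most $N$ embeddings. So $\abs{\iota_0\xi}\geq C^{-1}\abs v^{-N}$, and
\[
\abs{v\bar g}\geq C^{-1}\abs{vz}\geq C^{-1}\abs{\iota_0(\xi z)}\geq C^{-1}e^{\tau L}\abs v^{-N}.\qedhere
\]
\end{proof}

\section{Construction of the approximate solution}\label{sec:solution}

Throughout this section $\ta$ is a pointed action with $\eps_1\leq1$.

\begin{lemma}\label{le:words}
For $n\geq1$ and $g,h\in S^n$,
\[
\norm{R_g}_1\leq C^n\eps_1,\qquad\norm{R_{gh}-R_g-g_*R_h}_0\leq C^n\eps_1^2.
\]
\end{lemma}

\begin{proof}
For $s\in S$, equation \eqref{eq:law} and the chain rule give $\norm{R_{sg}}_1\leq2M^2\norm{R_g}_1+\eps_1$. This proves the first bound by induction. By \eqref{eq:law} and the mean value theorem, the second norm is at most $\norm{R_g}_1M^n\norm{R_h}_0$.
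\end{proof}

Given a real number $T\geq2$, put $L=\lceil(N+1)\tau^{-1}\log T\rceil$ and define
\begin{equation}\label{eq:Omega}
\Omega(x)=\sum_{0<\abs v\leq T}\widehat R_{a^L}(v)\,\bigl(e^{2\pi ivx}-1\bigr).
\end{equation}
This is an $\RR^N$-valued trigonometric polynomial with $\Omega(0)=0$.

\begin{proposition}\label{po:main}
There is an integer $\sigma\geq N$, independent of $\ta$, $T$ and $r$, such that for all $s\in S$
\begin{align}
\norm\Omega_r&\leq C_rT^{r+\sigma}\eps_1&&(r\geq0),\label{eq:size}\\
\norm{R_s+s_*\Omega-\Omega}_0&\leq C_rT^\sigma(\eps_1^2+T^{-r}\eps_r)&&(r>N).\label{eq:defect}
\end{align}
\end{proposition}

\begin{proof}
Since $L\leq C\log T$, every factor $C^L$ is bounded by a fixed power of $T$. Lemma \ref{le:words} bounds each of the at most $CT^N$ coefficients in \eqref{eq:Omega} by $T^C\eps_1$. This gives \eqref{eq:size}.

Fix $r>N$, and write $x\approx y$ if $\abs{x-y}\leq C_rT^C(\eps_1^2+T^{-r}\eps_r)$. By Lemma \ref{le:words} and \eqref{eq:fourier},
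\begin{equation}\label{eq:cocycle}
\widehat R_{gh}(v)\approx\widehat R_g(v)+\bar g\,\widehat R_h(v\bar g)
\end{equation}
uniformly in $g,h\in S^{\nu L}$ and $v\in\ZZ^N$.

Let $c>0$ be a small constant, depending only on $\alpha$, $a$, $b$ and $S$. Call a path \emph{$v$-high} if it lies in $S^{\nu L}$ and each of its vertices $g$ satisfies $\abs{v\bar g}\geq cL^{-N}T$. We claim that
\begin{equation}\label{eq:high}
\widehat R_g(v)\approx\widehat R_{g'}(v)\quad\text{if $g$ and $g'$ are joined by a $v$-high path.}
\end{equation}
Indeed, consider a step from $h$ to $ht$ on the path, where $t\in S$. By \eqref{eq:fourier},
\[
\abs{\bar h\,\widehat R_t(v\bar h)}\leq C_rM^{\nu L}L^{Nr}T^{-r}\eps_r .
\]
As $L^{Nr}\leq C_rT$, equation \eqref{eq:cocycle} gives $\widehat R_{ht}(v)\approx\widehat R_h(v)$, with the same constants for all steps. After its loops are removed, the path has at most $(\#S)^{\nu L}\leq T^C$ steps. Summing over them proves \eqref{eq:high}.

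\smallskip
\noindent\emph{The equation at low frequencies.}
Let $0<\abs v\leq M^2T$. Since $e^{\tau L}\geq T^{N+1}$, Lemma \ref{le:growth} gives $\abs{v\bar g}\geq C^{-1}T$ for all $g\in X_L$. So the paths of Lemma \ref{le:paths} are $v$-high if $c$ is small. By \eqref{eq:high} and \eqref{eq:cocycle},
\begin{align}
\widehat R_{a^L}(v)&\approx\widehat R_{sa^L}(v)\approx\widehat R_s(v)+\bar s\,\widehat R_{a^L}(v\bar s),\label{eq:low}\\
\widehat R_{a^L}(v)&\approx\widehat R_{a^{-L}}(v).\label{eq:twosided}
\end{align}

\smallskip
\noindent\emph{Frequencies just above the cutoff.}
Split the space of row vectors as $V_+\oplus V_-$, where $V_+$ and $V_-$ are the $A$-invariant subspaces belonging to the eigenvalues of modulus $\geq1$ and $<1$. By the Jordan normal form, $A^{\mp j}$ has norm at most $C(1+j)^N$ on $V_\pm$ for $j\geq0$. Taking the larger component of $v$, we find a sign for which
\[
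\abs{vA^{\pm j}}\geq C^{-1}(1+j)^{-N}\abs v\qquad\text{for all }j\geq0.
\]
If $\abs v>T$ and $c$ is small, the corresponding path $e,a^{\pm1},\dots,a^{\pm L}$ is $v$-high. So $\widehat R_{a^{\pm L}}(v)\approx\widehat R_e(v)=0$ for this sign. Whichever sign it is, \eqref{eq:twosided} gives $\widehat R_{a^L}(v)\approx0$ for $T<\abs v\leq M^2T$. Therefore
\begin{equation}\label{eq:trunc}
\widehat\Omega(v)\approx\widehat R_{a^L}(v)\qquad\text{for all }0<\abs v\leq M^2T .
\end{equation}

\smallskip
\noindent\emph{Summing over frequencies.}
Put $E=R_s+s_*\Omega-\Omega$, so that
\[
\widehat E(v)=\widehat R_s(v)+\bar s\,\widehat\Omega(v\bar s)-\widehat\Omega(v).
\]
If $0<\abs v\leq MT$, then \eqref{eq:trunc} applies to both $v$ and $v\bar s$, and \eqref{eq:low} gives $\widehat E(v)\approx0$. There are at most $CT^N$ such $v$. If $\abs v>MT$, then $\abs v$ and $\abs{v\bar s}$ both exceed $T$, so $\widehat E(v)=\widehat R_s(v)$. By \eqref{eq:fourier} the norms of these coefficients sum to at most $C_rT^{N-r}\eps_r$. Finally $E$ vanishes at $x=0$, so
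\[
\norm E_0=\Bigl\lVert\sum_{v\neq0}\widehat E(v)(e^{2\pi ivx}-1)\Bigr\rVert_0\leq2\sum_{v\neq0}\abs{\widehat E(v)}\approx0 .
\]
This is \eqref{eq:defect}.
\end{proof}

\section{The new error}

\begin{lemma}\label{le:step}
There is a constant $T_*\geq2$ with the following property. Let $T\geq T_*$, let $\ta$ be a pointed action with $T^{\sigma+2}\eps_1\leq1$, and define $\Omega$ by \eqref{eq:Omega}. Then $\norm\Omega_1\leq C/T\leq\frac12$, so $H=I+\Omega$ is a diffeomorphism. For all $r>N$, the errors of $H^{-1}\circ\ta\circ H$ satisfy
\begin{align}
\eps_0'&\leq C_rT^\sigma(\eps_1^2+T^{-r}\eps_r),\label{eq:new0}\\
\eps_r'&\leq C_r(\eps_r+T^r).\label{eq:newr}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:size} we have $\norm\Omega_r\leq C_rT^{r-2}$ for all $r$. This gives the bound on $\norm\Omega_1$. Together with \eqref{eq:conj}, \eqref{eq:comp} and \eqref{eq:inv} it also gives \eqref{eq:newr}. Next, \eqref{eq:conj} can be written as
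\[
H\circ(I+R_s')-H=(R_s+s_*\Omega-\Omega)+\bigl(R_s\circ(I+s_*\Omega)-R_s\bigr).
\]
The left side has $C^0$ norm at least $\frac12\norm{R'_s}_0$, because $\norm\Omega_1\leq\frac12$. The first term on the right is bounded by \eqref{eq:defect}, and the second by $M\eps_1\norm\Omega_0\leq CT^\sigma\eps_1^2$. This proves \eqref{eq:new0}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Put
\[
\kappa=2\sigma+6,\qquad l=6\kappa+2,\qquad T_{n+1}=T_n^{3/2},
\]
where $T_0\geq T_*$ is a large constant independent of the perturbation. By Lemma \ref{le:fixed} we may assume that $\ta_0=\ta$ is pointed and has $\eps_l\leq T_0^{-\kappa}$. As long as Lemma \ref{le:step} applies to $\ta_n$ with $T=T_n$, it gives $H_n=I+\Omega_n$ and $\ta_{n+1}=H_n^{-1}\circ\ta_n\circ H_n$. Write $\eps_{r,n}$ for the errors of $\ta_n$.

The following computation will be used twice. Suppose that for some $\mu\geq\kappa$, $r>N$ and $Q\geq1$,
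\begin{equation}\label{eq:hyp}
\eps_{0,n}\leq QT_n^{-\mu},\qquad\eps_{r,n}\leq QT_n^{r-2\mu}.
\end{equation}
Then \eqref{eq:interp} gives
\begin{equation}\label{eq:one}
\eps_{1,n}\leq C_rQT_n^{1-\mu}.
\end{equation}
If Lemma \ref{le:step} applies at stage $n$, then \eqref{eq:new0} and $\mu\geq2\sigma+6$ give
\begin{equation}\label{eq:gain}
\eps_{0,n+1}\leq C_rQ^2T_n^{\sigma+2-2\mu}\leq C_rQ^2\,T_n^{-1}\,T_{n+1}^{-\mu}.
\end{equation}

\smallskip
\noindent\textbf{Step 1}. \emph{The iteration never stops.}

We show by induction that \eqref{eq:hyp} holds for all $n$ with $\mu=\kappa$, $r=l$ and $Q=1$. It holds for $n=0$. Assume it for $n$. By \eqref{eq:one} we have $T_n^{\sigma+2}\eps_{1,n}\leq C_lT_n^{-\sigma-3}\leq1$ if $T_0$ is large, so Lemma \ref{le:step} applies. By \eqref{eq:gain} and \eqref{eq:newr},
\[
\eps_{0,n+1}\leq C_lT_n^{-1}T_{n+1}^{-\kappa},\qquad
\eps_{l,n+1}\leq C_lT_n^l=C_lT_n^{-1}T_{n+1}^{l-2\kappa}.
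\]
Taking $T_0\geq C_l$ closes the induction.

\smallskip
\noindent\textbf{Step 2}. \emph{The errors decay faster than every power of $T_n$.}

In this step the implied constants may depend on $\ta$, $r$ and $\mu$, but not on $n$. For $r>N$ put $x_n=T_n^{-2r/3}\eps_{r,n}$. By \eqref{eq:newr} we have $x_{n+1}\leq C_r(T_n^{-r/3}x_n+1)$, so $x_n$ is bounded. Thus $\eps_{r,n}=O(T_n^{2r/3})$ for every $r>N$.

Suppose that $\eps_{0,n}=O(T_n^{-\mu})$ for some $\mu\geq\kappa$, and take an integer $r\geq6\mu$. Then \eqref{eq:hyp} holds for all $n$ with a single $Q$. Since $T_n^{-1}=T_{n+1}^{-2/3}$, estimate \eqref{eq:gain} gives $\eps_{0,n}=O(T_n^{-\mu-2/3})$. Starting from $\mu=\kappa$ and repeating, we obtain $\eps_{0,n}=O(T_n^{-\mu})$ for every $\mu$. By \eqref{eq:one} the same holds for $\eps_{1,n}$. Hence \eqref{eq:size} shows that $\sup_n\norm{\Omega_n}_r<\infty$ for every $r$.

\smallskip
\noindent\textbf{Step 3}. \emph{The conjugacies converge.}

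Let $\Phi_n=H_0\circ\cdots\circ H_{n-1}=I+u_n$. By the chain rule and Lemma \ref{le:step},
\[
1+\norm{u_n}_1\leq\prod_{j\geq0}(1+\norm{\Omega_j}_1)\leq\prod_{j\geq0}(1+C/T_j)\leq\tfrac32
\]
if $T_0$ is large. By \eqref{eq:comp} and Step 2, for each $r$ the norms $\norm{u_n}_r$ grow at most exponentially in $n$. On the other hand,
\[
\norm{u_{n+1}-u_n}_0=\norm{\Phi_n\circ H_n-\Phi_n}_0\leq\tfrac32\norm{\Omega_n}_0\leq CT_0^{-(3/2)^n}.
\]
Interpolating between $C^0$ and $C^{2r}$ by \eqref{eq:interp}, we get $\sum_n\norm{u_{n+1}-u_n}_r<\infty$ for every $r$. So $\Phi_n$ converges in $C^\infty$ to a map $\Phi$. It satisfies $\norm{\Phi-I}_1\leq\frac12$ and is therefore a diffeomorphism.

For $s\in S$ we have $\ta(s)\circ\Phi_n=\Phi_n\circ\ta_n(s)$, and $\ta_n(s)\to\alpha(s)$ uniformly. Hence $\ta(s)\circ\Phi=\Phi\circ\alpha(s)$. Since $S$ generates $\HH$, the theorem is proved. \qed

\end{document}
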